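\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The John--Nirenberg inequality without doubling]{The John--Nirenberg inequality without doubling: polytopes and log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the norms on $\R^d$ whose balls satisfy the John--Nirenberg inequality for every absolutely continuous measure. They are exactly the polyhedral norms. For any other norm there is a smooth positive density for which the spaces $BMO^p$, $p\geq1$, are pairwise different. We also prove that a log-concave measure satisfies the inequality on all balls of every norm, with constants depending only on the dimension. This includes the Gaussian measure with all Euclidean balls.
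\end{abstract}

\maketitle

\section{Introduction}

A function belongs to $BMO$ if its mean oscillations over balls are uniformly bounded. The basic fact about this space, due to John and Nirenberg \cite{JN}, is that such an $L^1$ bound improves by itself to exponential integrability. In particular, the spaces $BMO^p$ defined by $L^p$ oscillations do not depend on $p$. The same is true in every metric space with a doubling measure (see \cite[Theorem A]{MMNO}).

For nondoubling measures, Mateu, Mattila, Nicolau and Orobitg \cite{MMNO} obtained two results which point in opposite directions. If the balls are cubes, then the John--Nirenberg inequality holds for every Radon measure vanishing on the hyperplanes parallel to their faces. If the balls are Euclidean, then there are a measure on the plane and a $BMO$ function which lies in no $BMO^p$ with $p>1$. Kosz \cite{K} later listed all the patterns of equalities between the spaces $BMO^p$ that are possible in a metric measure space, and realized them on specially built discrete spaces.

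These results show what can happen without doubling, but they do not say when it happens. The positive theory has been developed for cubes and rectangles \cite{KLS,L,OP}. For other shapes the usual remedy is to change the space. One may normalize by the measure of an enlarged ball and add a regularity condition, as in Tolsa's $RBMO$ \cite{H,T}. One may also keep only those balls on which the measure is doubling, as Mauceri and Meda \cite{MM} did for the Gaussian measure. The validity of the inequality for general families of shapes is raised as a problem in \cite[Section 7]{DG}, and abstract sufficient conditions are given in \cite{DGL}.

In this article we keep the original definition, with all balls and no enlargement, and work in finite-dimensional normed spaces. Theorem 1 explains the difference between cubes and Euclidean balls: the inequality holds for all absolutely continuous measures if and only if the unit ball is a polytope. Theorem 2 shows that no condition on the norm is needed if the measure is log-concave. To our knowledge this is new even for the Gaussian measure and Euclidean balls in the plane. In that setting the uncentered maximal operator is not of weak type $(1,1)$ \cite{S}, so there is no Vitali lemma for arbitrary families of balls.

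\section{Main results}

By a \emph{convex body} we mean a nonempty, bounded, open, convex set $K\subset\R^d$. It is a \emph{polytope} if $\overline K$ is the convex hull of a finite set. A \emph{ball} of radius $r>0$ is a set $z+rK$ with $z\in\R^d$. If $K=-K$, these are the open balls of a norm, but symmetry will play no role. We write $D$ for the open Euclidean unit ball and call the sets $z+rD$ \emph{discs}. By John's theorem \cite{J}, every convex body has an affine image lying between $D$ and $dD$. Lebesgue measure is denoted by $|\cdot|$.

Let $\mu$ be a Radon measure on $\R^d$. For a real-valued $f\in L^1_{\rm loc}(\mu)$ and $1\le p<\infty$ put
\[
f_B=\frac1{\mu(B)}\int_B f\,d\mu,\qquad
\|f\|_{*,p}=\sup_B\Big(\frac1{\mu(B)}\int_B|f-f_B|^p\,d\mu\Big)^{1/p},
\]
where $B$ runs over the balls of positive measure. The space $BMO^p(K,\mu)$ consists of the functions with $\|f\|_{*,p}<\infty$, and $\|f\|_*$ stands for $\|f\|_{*,1}$. We say that $(K,\mu)$ satisfies the \emph{John--Nirenberg inequality} if there are $c_1,c_2>0$ such that
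\begin{equation}\label{JN}\tag{JN}
\mu(\{x\in B:|f(x)-f_B|>\lambda\})\le c_1e^{-c_2\lambda}\mu(B)
\end{equation}
for all such $B$, all $\lambda>0$ and all $f$ with $\|f\|_*\le1$.

We call $\mu$ \emph{$K$-continuous} if the boundary of every ball is $\mu$-null. Absolutely continuous measures have this property for every $K$. For cubes it is the assumption made in \cite{MMNO}.

\begin{theorem}
For a convex body $K\subset\R^d$ the following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $K$ is a polytope,
\item $(K,\mu)$ satisfies \eqref{JN} for every $K$-continuous measure $\mu$, with constants depending only on $K$,
\item for every measure $\mu$ with a bounded, strictly positive $C^\infty$ density there are $1\le p<q<\infty$ such that $BMO^p(K,\mu)=BMO^q(K,\mu)$.
\end{enumerate}
\end{theorem}

Thus among the spaces $\ell^r_d$, $d\geq2$, only $\ell^1_d$ and $\ell^\infty_d$ satisfy (b).

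A measure is \emph{log-concave} if $d\mu=e^{-V}dx$, where $V$ is a finite convex function on a nonempty open convex set $U\subset\R^d$ and $V=\infty$ outside $U$. The total mass may be infinite.

\begin{theorem}
If $\mu$ is a log-concave measure on $\R^d$ and $K$ is any convex body, then $(K,\mu)$ satisfies \eqref{JN} with constants depending only on $d$.
\end{theorem}

We make no attempt to optimize the constants. Both theorems are derived in Section 3 from four auxiliary results, whose proofs occupy Sections 4--7. Section 8 treats Muckenhoupt weights, singular measures and polynomial factors.

\section{Proof of Theorems 1 and 2}

As in \cite{MMNO}, we stop along continuous paths of balls. The new point is that the stopping balls need not have bounded overlap. It is enough to lose a power of $H$ after discarding an exponentially small part of the ball.

We say that $(K,\mu)$ has \emph{property} (C) with constants $C_0\geq2$ and $\kappa\geq0$ if for every ball $B$ of positive measure there are
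\begin{itemize}
\item a ball $B^*\supset B$ and measurable sets $\Omega_H\subset\Omega\subset B$, $H\geq1$,
\item balls $B(x,t)$ of positive measure, defined for $x\in\Omega$ and $0<t\le2$, with $x\in B(x,t)\subset B^*=B(x,2)$,
\end{itemize}
which satisfy the following three conditions.
\begin{enumerate}[label=(C\arabic*)]
\item $\mu(B^*)\le C_0\mu(B)$ and $\mu(B\setminus\Omega_H)\le C_0e^{-H/2}\mu(B)$.
\item If $f\in L^1(B^*,\mu)$, then for $\mu$-almost every $x\in\Omega$ the function $t\mapsto f_{B(x,t)}$ is continuous and tends to $f(x)$ as $t\to0$.
\item Let $E\subset\Omega_H$ and let $G\subset B^*$ be measurable. Suppose that for each $x\in E$ a ball $A_x=B(x,t_x)$ is given such that $\mu(A_x\setminus G)\le\mu(A_x)/C_0$. Then $E$ is covered by a countable subfamily $\{A_i\}$ with
\[
\sum_i\mu(A_i)\le C_0H^\kappa\mu(G).
\]
\end{enumerate}

\begin{lemma}
Property {\rm(C)} implies \eqref{JN} with constants depending only on $C_0$ and $\kappa$.
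\end{lemma}

\begin{proposition}
If $K$ is a polytope and $\mu$ is $K$-continuous, then $(K,\mu)$ has property {\rm(C)} with $\kappa=0$ and $C_0$ depending only on $K$.
\end{proposition}

\begin{proposition}
If $K$ is any convex body and $\mu$ is log-concave, then $(K,\mu)$ has property {\rm(C)} with $\kappa=3d$ and $C_0$ depending only on $d$.
\end{proposition}

The last ingredient shows that outside the class of polytopes even the decay $1/\lambda$ given by Chebyshev's inequality cannot be improved.

\begin{proposition}
Suppose that $K$ is not a polytope. Then there are a measure $\mu$ with a bounded, strictly positive $C^\infty$ density, a continuous function $f\geq0$, balls $B_n$, numbers $L_n\to\infty$ and constants $c,C>0$ such that
\begin{equation}\label{osc}
\int_B\big(\sup_Bf-f\big)\,d\mu\le C\mu(B)\qquad\text{for every ball }B,
\end{equation}
and
\begin{equation}\label{two}
\mu(B_n\cap\{f\geq L_n-1\})\geq c\mu(B_n),\qquad \mu(B_n\cap\{f=0\})\geq \frac{c}{L_n}\mu(B_n).
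\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems 1 and 2]
Theorem 2 follows from Lemma 1 and Proposition 2. In Theorem 1, (a) implies (b) by Lemma 1 and Proposition 1, and (b) implies (c) by integration of \eqref{JN}.

Suppose that $K$ is not a polytope and take $\mu$ and $f$ from Proposition 3. Fix $1\le p<q<\infty$. Following the idea of \cite[Lemma 1]{K}, consider $g=f^{1/p}$. On a ball $B$ we have $(\sup_Bg-g)^p\le\sup_Bf-f$, so $g\in BMO^p(K,\mu)$ by \eqref{osc}. On the other hand, $|g-g_{B_n}|\geq\frac12(L_n-1)^{1/p}$ on at least one of the two sets in \eqref{two}. Hence
\[
\|g\|_{*,q}^q\geq c\,2^{-q}(L_n-1)^{q/p}L_n^{-1}\longrightarrow\infty .
\]
Thus $g\notin BMO^q(K,\mu)$, and (c) fails.
\end{proof}

\section{Proof of Lemma 1}

This argument uses no geometry. It applies without change to the balls of any metric measure space.

\begin{proof}[Proof of Lemma 1]
Let $\|f\|_*\le1$ and define
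\[
\Phi(\lambda)=\sup_B\frac{\mu(B\cap\{f>f_B+\lambda\})}{\mu(B)},\qquad\lambda>0.
\]
This function is nonincreasing and $\Phi(\lambda)\le\min\{1,1/\lambda\}$. We claim that
\begin{equation}\label{square}
\Phi(2\lambda+2C_0)\le C_0^2H^\kappa\Phi(\lambda)^2+C_0e^{-H/2},\qquad\lambda>0,\ H\geq1.
\end{equation}

Fix $B$. Let $E$ be the set of points $x\in\Omega_H$ at which the conclusion of (C2) holds and $f(x)>f_{B^*}+2\lambda+C_0$. For each $x\in E$ there is a ball $A_x=B(x,t_x)$ with
\[
f_{A_x}=f_{B^*}+\lambda+C_0 .
\]
Put $G=B^*\cap\{f>f_{B^*}+\lambda\}$. On $A_x\setminus G$ we have $f\le f_{A_x}-C_0$, so $\mu(A_x\setminus G)\le\mu(A_x)/C_0$ by Chebyshev's inequality. Let $\{A_i\}$ be the cover given by (C3). Since $f>f_{A_i}+\lambda$ on $E$, we get
\[
\mu(E)\le\Phi(\lambda)\sum_i\mu(A_i)\le C_0H^\kappa\Phi(\lambda)\mu(G)\le C_0^2H^\kappa\Phi(\lambda)^2\mu(B).
\]
By (C1) we have $|f_B-f_{B^*}|\le C_0$. Hence $B\cap\{f>f_B+2\lambda+2C_0\}$ is contained, up to a null set, in $E\cup(B\setminus\Omega_H)$. This proves \eqref{square}.

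Choose $H_0\geq8$ such that $4C_0^3(4H)^\kappa\le e^{H/4}$ for all $H\geq H_0$, and set
\[
H_k=2^kH_0,\qquad\varepsilon_k=\frac{e^{-2^k}}{2C_0^2H_{k+1}^\kappa},\qquad\lambda_0=\frac1{\varepsilon_0},\qquad\lambda_{k+1}=2\lambda_k+2C_0 .
\]
Then $C_0^2H_k^\kappa\varepsilon_k^2=\varepsilon_{k+1}/2$ and $C_0e^{-H_k/2}\le\varepsilon_{k+1}/2$. Since $\Phi(\lambda_0)\le\varepsilon_0$, induction and \eqref{square} give $\Phi(\lambda_k)\le\varepsilon_k\le e^{-2^k}$ for all $k\geq0$. Moreover, $\lambda_k\le2^k\Lambda$ with $\Lambda=\lambda_0+2C_0$. Therefore $\Phi(\lambda)\le2e^{-\lambda/(2\Lambda)}$ for all $\lambda>0$. Applying this also to $-f$, we obtain \eqref{JN} with $c_1=4$ and $c_2=1/(2\Lambda)$.
\end{proof}

\section{Polytopes}

A ball contained in $K$ cannot be nearly centered at a point very close to $\partial K$. In a polytope, however, we can arrange that each of its facets is either far from the point or contained in $\partial K$. We do this by truncating barycentric coordinates. The overlap estimate is then a version of the argument of Besicovitch and Morse \cite{M}.

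\begin{proof}[Proof of Proposition 1]
After translating and dilating $\mu$, we may assume that $B=K$. We take $B^*=K$ and $\Omega_H=\Omega=K\cap\operatorname{supp}\mu$, so (C1) is trivial.

Write $K=\{y:a_j(y)>0,\ j=1,\dots,l\}$, where the $a_j$ are affine and $|\nabla a_j|=1$. Let $P$ be the set of vertices of $\overline K$ and let $N=\#P$. Let $\eta$ be the smallest positive number among the values $a_j(\xi)$, $\xi\in P$. For each $x\in K$ fix a convex combination $x=\sum_{\xi\in P}\alpha_\xi\xi$ and define
\[
B(x,t)=\sum_{\xi\in P}(\alpha_\xi-t)_+\,\xi+\Big(\sum_{\xi\in P}\min\{\alpha_\xi,t\}\Big)K .
\]
The coefficients are nonnegative and add up to $1$. Thus $B(x,t)$ is a ball of radius at most $Nt$ contained in $K$, and it equals $K$ for $t\geq1$. We also have
\[
B(x,t)=\{y:a_j(y)>v_j\text{ for all }j\},\qquad v_j=\sum_{\xi\in P}(\alpha_\xi-t)_+\,a_j(\xi)\geq0 .
\]
If $v_j>0$, then some vertex satisfies both $\alpha_\xi>t$ and $a_j(\xi)>0$. Consequently
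\[
a_j(x)-v_j=\sum_{\xi\in P}\min\{\alpha_\xi,t\}\,a_j(\xi)\geq\eta t .
\]
Let $S(x,t)$ be the convex set defined by those inequalities $a_j>v_j$ for which $v_j>0$. We have shown that
\begin{equation}\label{rel}
B(x,t)=K\cap S(x,t),\qquad x+\eta tD\subset S(x,t).
\end{equation}
In particular, $x\in B(x,t)$, and $\mu(B(x,t))>0$ if $x\in\Omega$.

Put $M=(1+4N\operatorname{diam}K/\eta)^d$. We claim that
\begin{equation}\label{bes}
\parbox{0.8\textwidth}{for every $E\subset K$, each family $\{B(x,t_x):x\in E\}$ has a countable subfamily which covers $E$ and covers no point more than $M$ times.}
\end{equation}
Let $\rho_x$ be the integer power of $2$ with $\rho_x\le t_x<2\rho_x$. Choose $x_1,x_2,\ldots\in E$ successively, each time taking a point not yet covered for which $\rho_x$ is largest. Denote the corresponding ball, convex set and number by $A_i$, $S_i$ and $\rho_i$. For $i<k$ we have $\rho_k\le\rho_i$ and $x_k\in K\setminus A_i$. By \eqref{rel}, $x_k\notin S_i$ and $|x_k-x_i|\geq\eta\rho_i$. As $K$ is bounded, either the process stops or $\rho_k\to0$. In both cases $E$ is covered.

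Fix $y$. For each $i$ with $y\in A_i$ put $u_i=(x_i-y)/\rho_i$, so that $|u_i|\le2N\operatorname{diam}K$. If $i<k$ are two such indices and $\theta=\rho_k/\rho_i\le1$, then
\[
x_k=(1-\theta)y+\theta\big(x_i+\rho_i(u_k-u_i)\big).
\]
Since $y\in S_i$ and $x_k\notin S_i$, convexity and \eqref{rel} force $|u_k-u_i|\geq\eta$. Comparing volumes, we see that there are at most $M$ such indices. This proves \eqref{bes}.

Condition (C3) follows with $C_0=2M$ and $\kappa=0$, because
\[
\sum_i\mu(A_i)\le2\sum_i\mu(A_i\cap G)\le2M\mu(G).
\]

It remains to check (C2). The position and the radius of $B(x,t)$ are continuous in $t$, and boundaries of balls are null. Hence $f_{B(x,t)}$ is continuous in $t$ by dominated convergence. By \eqref{bes}, the set of $x\in\Omega$ with $\sup_t|f|_{B(x,t)}>\lambda$ has outer measure at most $M\lambda^{-1}\int_K|f|\,d\mu$. Continuous functions are dense in $L^1(K,\mu)$, so the usual argument gives $f_{B(x,t)}\to f(x)$ almost everywhere.
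\end{proof}

\section{Log-concave measures}

A log-concave measure may be concentrated in a thin part of a ball, far from its center. We shall choose balls whose intersections with the relevant level set of $V$ are comparable to translates of a single nested family of symmetric convex sets. The Vitali lemma is then applied to these sets rather than to the balls. In this section and the next one, $c$ and $C$ denote positive constants depending only on $d$.

For a ball $A$ meeting $U$ and for $s>0$ put
\[
h(A)=\inf_AV,\qquad A[s]=\{x\in A:V(x)<h(A)+s\}.
\]
The number $h(A)$ is finite and $A[s]$ is a convex body. If $x_0\in A[1/2]$ and $s\geq1$, then the convexity of $V$ gives
\begin{equation}\label{level}
A[s]\subset x_0+2s(A[1]-x_0),\qquad\text{and so}\qquad|A[s]|\le(2s)^d|A[1]| .
\end{equation}
Summing over the layers $A[s+k+1]\setminus A[s+k]$, $k\geq0$, we obtain
\begin{gather}
e^{-h(A)-1}|A[1]|\le\mu(A)\le Ce^{-h(A)}|A[1]|,\label{mass}\\
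\mu(A\setminus A[s])\le Ce^{-s/2}\mu(A),\qquad s\geq1.\label{tail}
\end{gather}

\begin{proof}[Proof of Proposition 2]
Fix a ball $B$ of positive measure. The assertion is invariant under affine changes of variables and under adding a constant to $V$. We may therefore assume that
\[
K=B,\qquad h(B)=0,\qquad D\subset B[1]\subset dD .
\]
By \eqref{level}, $B[s]\subset4dsD$ for $s\geq1$.

\smallskip\noindent\emph{Step 1. Condition {\rm(C1)}.}
Put $B^*=2B$, $\Omega=B\cap U$ and $\Omega_H=B[H]$. For $x\in B^*$ we have
\[
0\le2V(x/2)\le V(x)+V(0)\le V(x)+1 .
\]
Hence $-1\le h(B^*)\le0$ and
\begin{equation}\label{star}
B^*\cap\{V<s\}\subset2\cdot B[s]\subset8dsD,\qquad s\geq1 .
\end{equation}
In particular $|B^*[1]|\le2^d|B[1]|$. Now (C1) follows from \eqref{mass} and \eqref{tail}.

\smallskip\noindent\emph{Step 2. The paths.}
Note that a Minkowski convex combination of balls is a ball, whose radius is the same combination of the radii. For $t>0$ let
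\[
S_t=\{u\in D:\text{some ball }F\subset B\text{ of radius at most }t\text{ contains }u\text{ and }-u\}.
\]
This is a symmetric convex body, and $S_t=D$ for $t\geq1$. Since $F\subset B$ implies $\frac12F\subset B$, we have $S_{2t}\subset2S_t$. Thus the sets $T_t=\frac1{4d}S_t$ satisfy
\begin{equation}\label{nest}
T_t\subset2T_{t'}\qquad\text{whenever }t\le2t' .
\end{equation}

We construct balls $F_t\subset B$, $0<t\le1$, of radius at most $t$ and depending continuously on $t$, such that $F_1=B$ and
\begin{equation}\label{trace}
T_t\subset F_t\cap D\subset12d\,T_t .
\end{equation}
Let first $t=2^{-k}$ with $k\geq1$. Choose $u_1,\dots,u_d\in\overline{S_t}$ with the largest value of $|\det(u_1,\dots,u_d)|$. By Cramer's rule, $S_t\subset\sum_j[-u_j,u_j]$. Since $u_j/2\in S_t$, there is a ball $F^j\subset B$ of radius at most $t$ containing $\pm u_j/2$. The ball $F_t=\frac1d\sum_jF^j$ then contains $\frac1{2d}S_t$. The last inclusion also holds for $F_1=B$.

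For $2^{-k-1}<t<2^{-k}$ define $F_t$ by linear interpolation in $t$. Then $F_t\supset\frac1{2d}S_{2^{-k-1}}\supset T_t$, which is the first inclusion in \eqref{trace}. To prove the second one, take $y\in F_t\cap D$. Since $-y\in D\subset B$, the ball $\frac23F_t-\frac13y$ lies in $B$. It contains $\pm y/3$, because $0,y\in F_t$. Thus $y\in3S_t=12d\,T_t$.

For $x\in\Omega$ define
\[
B(x,t)=\begin{cases}x+F_t,&0<t\le1,\\(2-t)x+tB,&1\le t\le2.\end{cases}
\]
These balls depend continuously on $t$, and
\begin{equation}\label{inner}
x+T_t\subset B(x,t)\subset B^*=B(x,2).
\end{equation}
For $t\geq1$ we used here that $B(x,t)\supset x+B$. The balls $B(x,t)$ are homothetic to $B$ and shrink to $x$. So (C2) follows from Lebesgue's differentiation theorem, applied to $fe^{-V}$ and to $e^{-V}$.

\smallskip\noindent\emph{Step 3. Comparison on a level set.}
Fix $H\geq1$. Consider the convex set $W=B^*\cap\{V<H+1\}$ and the measure $m(X)=|X\cap W|$. By \eqref{star}, any two points of $W$ are at distance less than $R=32dH$. Put $\rho=12dR$.

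Let $x\in\Omega_H$ and $A=B(x,t)$. Since $-1\le h(A)<H$, we have
\[
A[1]\subset A\cap W\subset A[H+2].
\]
If $y\in A\cap W$ and $t\le1$, then $(y-x)/R\in F_t\cap D$, so $y\in x+\rho T_t$ by \eqref{trace}. For $t\geq1$ the same conclusion holds because $T_t=\frac1{4d}D$. Together with \eqref{inner} and \eqref{level}, this gives
\begin{equation}\label{compare}
A[1]\subset W\cap(x+\rho T_t),\qquad m(x+T_t)\le(6H)^d|A[1]| .
\end{equation}
Finally, $W$ is convex and contains $x$, so a dilation about $x$ shows that
\begin{equation}\label{doub}
m(x+abT_t)\le a^d\,m(x+bT_t),\qquad a\geq1,\ b>0 .
\end{equation}

\smallskip\noindent\emph{Step 4. Condition {\rm(C3)}.}
Let $E$, $G$ and $A_x$ be as in (C3). If $C_0$ is large enough in terms of $d$, then by \eqref{mass}
\[
|A_x[1]\setminus G|\le e^{h(A_x)+1}\mu(A_x)/C_0\le\tfrac12|A_x[1]| .
\]
For $j\in\mathbb Z$ let
\[
E_j=\{x\in E:j\le h(A_x)<j+1\},\qquad G_j=G\cap\{j\le V<j+2\}.
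\]
Then
\begin{equation}\label{half}
|A_x[1]|\le2|A_x[1]\cap G_j|,\qquad x\in E_j .
\end{equation}

For fixed $b>0$, every family of sets $x+bT_{t_x}$ has a countable disjoint subfamily such that the corresponding sets $x+5bT_{t_x}$ cover the union of the original family. Indeed, the usual proof of the $5r$-covering lemma, with the sets grouped by the dyadic size of $t_x$, uses only symmetry, convexity and \eqref{nest}.

We apply this twice. With $b=1/5$ we get points $x_i\in E_j$, $i\in I$, such that the sets $x_i+\frac15T^i$ are disjoint and the sets $x_i+T^i$ cover $E_j$. Here $T^i=T_{t_{x_i}}$. By \eqref{inner}, the balls $A_i=A_{x_i}$ cover $E_j$. With $b=\rho$ we get $J\subset I$ such that the sets $x_i+\rho T^i$, $i\in J$, are disjoint and
\[
\bigcup_{i\in I}(x_i+\rho T^i)\subset\bigcup_{i\in J}(x_i+5\rho T^i).
\]
By \eqref{compare}, the sets $A_i[1]$, $i\in J$, are disjoint as well. Now \eqref{compare}, \eqref{doub} and \eqref{half} yield
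\begin{align*}
\sum_{i\in I}|A_i[1]|&\le(5\rho)^d\sum_{i\in I}m\big(x_i+\tfrac15T^i\big)\le(5\rho)^d\sum_{i\in J}m(x_i+5\rho T^i)\\
&\le(5\rho)^{2d}(6H)^d\sum_{i\in J}|A_i[1]|\le CH^{3d}|G_j| .
\end{align*}
Multiplying by $e^{-j}$ and using \eqref{mass}, we obtain $\sum_{i\in I}\mu(A_i)\le CH^{3d}\mu(G_j)$. Each point lies in at most two of the sets $G_j$, so summation over $j$ proves (C3).
\end{proof}

\section{Test measures}

In this section $K$ is not a polytope, so $\overline K$ has infinitely many extreme points. We may assume that $D\subset K\subset dD$.

The construction rests on the fact that a ball strictly contained in $K$ can reach at most one extreme point. We put many unit masses near extreme points. Every ball which sees two of them will also contain the center of a much heavier mass, called a peak. The peaks must be shaped and placed so that the balls which merely graze them do no harm.

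Shrinking a ball towards a point of its closure, we see that
\begin{equation}\label{fat}
\parbox{0.8\textwidth}{if a ball $B$ has radius at least $r$ and $x\in\overline B$, then $B$ contains a disc $z+rD$ with $|z-x|\le dr$.}
\end{equation}

Fix $\chi\in C_c^\infty(3D)$ with $0\le\chi\le1$ and $\chi=1$ on $2D$. For $h\geq1$ put
\[
\langle x\rangle=(|x|^2+e^{-2h})^{1/2},\qquad\varphi(x)=\log^+\frac1{\langle x\rangle},\qquad d\beta=\frac{\chi(x)\,dx}{\langle x\rangle^{d+1}} .
\]
A \emph{peak} of height $h$, center $y$ and width $\delta$ is the image of the pair $(\varphi,\beta)$ under the map $x\mapsto y+\delta x/3$. The values of the function and the total mass of the measure are preserved, and both are supported in $y+\delta D$. The function takes the value $h$ at $y$.

\begin{lemma}
A peak $(\varphi,\beta)$ of height $h$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\beta(\R^d)\le Ce^h$ and $\beta(\{\varphi\geq h-1\})\geq ce^h$.
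\item For $s\geq0$ we have $\int(s-\varphi)_+\,d\beta\le Ce^s$. If $s\geq h$, then this integral is at most $C(1+s-h)e^h$.
\item If $B$ is a ball and $s=\sup_B\varphi>0$, then either $s-\varphi\le\log2$ on $B$, or $\beta(B)\geq ce^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $y=0$ and $\delta=3$. For $u\geq0$ we have
\[
\beta(\{\varphi\le u\})\le\int_{\R^d}\max\{|x|,e^{-u}\}^{-d-1}\,dx\le Ce^u .
\]
As $\varphi\le h$, it follows that $\beta(\{\varphi\le u\})\le Ce^{\min\{u,h\}}$. This gives the first part of (i), and integration over $0\le u\le s$ gives (ii). The second part of (i) is obtained by looking at the disc $e^{-h}D$.

For (iii) put $r=e^{-s}<1$ and choose $x\in\overline B$ with $\langle x\rangle=r$. The function $\langle\cdot\rangle$ is $1$-Lipschitz, so it is at most $2r$ on $x+r\overline D$. If the radius of $B$ is at most $r/(2d)$, then $B\subset x+r\overline D$ and the first alternative holds. Otherwise, by \eqref{fat}, the set $B\cap(x+r\overline D)$ contains a disc of radius $r/(2d)$. On this disc $\chi=1$ and the density of $\beta$ is at least $(2r)^{-d-1}$. Thus $\beta(B)\geq c/r$.
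\end{proof}

Next we choose the centers. Large balls are handled by the fixed finite set
\[
\Gamma=\{y\in\mathbb Z^d:4d\le|y|\le20d^2\}.
\]
Namely,
\begin{equation}\label{guard}
\text{a ball of radius at least $10d$ which meets $3dD$ contains a point of $\Gamma$.}
\end{equation}
Indeed, by \eqref{fat} such a ball contains a disc $z+10dD$ with $|z|\le3d+10d^2$. It suffices to move from $z$ by $5d$ away from the origin and to take a nearest lattice point.

\begin{lemma}
Let $P$ be a finite set of at least two extreme points of $\overline K$. There are a finite set $Y\subset2dD\setminus(\{0\}\cup\partial K)$, a point $y_0\in Y$ and $\delta\in(0,1/2)$ such that the discs $D_x=x+\delta D$, $x\in\{0\}\cup P\cup Y\cup\Gamma$, are pairwise disjoint and the following holds.
\begin{enumerate}[label=(\roman*)]
\item $D_{y_0}\subset K$, while $D_y\cap K=\emptyset$ for all other $y\in Y\cup\Gamma$.
\item If a ball $B$ misses $\Gamma$ and meets two of the discs $D_\xi$, $\xi\in P$, then $B$ contains a point of $Y$.
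\item If a ball $B$ misses $\Gamma$, then it meets at most $d+1$ of the discs $D_y$ with $y\in Y\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(d+2)$-tuples of points lying on the boundary of a common ball have the form $(z+ru_1,\dots,z+ru_{d+2})$ with $u_i\in\partial K$. Since $\partial K$ is a Lipschitz hypersurface, they form a set of Hausdorff dimension at most
\[
d+1+(d+2)(d-1)=d(d+2)-1,
\]
which is null in $\R^{d(d+2)}$. Choosing independent uniformly distributed points, we therefore find a countable dense subset $Z$ of $2dD$ which avoids $\{0\}\cup\partial K$ and has at most $d+1$ points on the boundary of any ball. Fix $y_0\in Z\cap K$.

Let $\mathcal B$ be the family of balls of radius at most $10d$ whose closures contain two points of $P$. Their parameters $(z,r)$ form a compact subset of $\R^d\times(0,\infty)$.

Let $B\in\mathcal B$ and $B\neq K$. We claim that $B\not\subset\overline K$. Otherwise its radius $r$ is less than $1$, and the homothety taking $\overline K$ onto $\overline B$ has a fixed point $w\in\overline K$. Then $\overline B=(1-r)w+r\overline K$, and any extreme point of $\overline K$ lying in this set equals $w$. This contradicts $B\in\mathcal B$. Since $B$ is connected and meets $2dD$, the claim shows that $B$ meets $2dD\setminus\overline K$. Hence it contains a point of $Z\setminus\overline K$.

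Containing a given point is an open condition on $(z,r)$. By compactness, there is a finite set $Y\subset\{y_0\}\cup(Z\setminus\overline K)$ with $y_0\in Y$ which meets every member of $\mathcal B$. The disjointness of the discs and (i) hold for all small $\delta$.

Suppose that (ii) or (iii) fails along a sequence $\delta_k\to0$, for balls $B_k$. By \eqref{guard}, their radii are less than $10d$. The radii are also bounded below, since $B_k$ comes within $\delta_k$ of two distinct points of $P\cup Y$. Passing to a subsequence, we may assume that the points involved do not depend on $k$ and that the parameters of $B_k$ converge to those of a ball $B$. If (ii) fails, then $B\in\mathcal B$, so $B_k$ contains a point of $Y$ for large $k$. If (iii) fails, then $\partial B$ contains $d+2$ points of $Y$. Both conclusions are impossible.
\end{proof}

\begin{proof}[Proof of Proposition 3]
The measure is built from blocks, which we define by induction together with integers $3=L_1<L_2<\cdots$. Given $L_n$, choose a set $P_n$ of
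\[
N_n=\lfloor e^{L_n}/L_n\rfloor
\]
extreme points of $\overline K$, and let $Y_n$ and $\delta_n$ be given by Lemma 3. The $n$th block consists of the following pieces.
\begin{itemize}
\item For each $\xi\in P_n$ there is a \emph{bump}, that is, a probability measure with a smooth density compactly supported in $K\cap D_\xi$.
\item At each point of $Y_n\cup\Gamma$ there is a peak of width $\delta_n$. The heights are the distinct consecutive integers $L_n,L_n+1,\dots,L_{n+1}-1$, and this defines $L_{n+1}$. The point $y_0$ gets the height $L_n$ and the points of $\Gamma$ get the largest heights.
\end{itemize}
We then move the whole block by the map $x\mapsto R_nx$, preserving masses and heights. It now lies in the annulus $\delta_nR_n\le|x|\le21d^2R_n$. We choose $R_n$ so large that the density of the block is at most $1$ and, for $n\geq2$,
\begin{equation}\label{sep}
\delta_nR_n\geq100d^2R_{n-1}.
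\end{equation}

The pieces of all blocks have disjoint supports, and a bounded set meets only finitely many of them. Let $\mu$ be the sum of all their measures and of the standard Gaussian probability measure. Its density is smooth, bounded and strictly positive. Let $f$ be the sum of the functions of all peaks.

\smallskip\noindent\emph{Proof of \eqref{two}.}
Take $B_n=R_nK$. This ball contains the $N_n$ bumps of the $n$th block and the peak of height $L_n$. It meets no higher peak and no later block. By Lemma 2(i),
\[
\mu(B_n)\le1+C\sum_{h=1}^{L_n}e^h+\sum_{k\le n}N_k\le Ce^{L_n}.
\]
The two sets in \eqref{two} have measures at least $ce^{L_n}$ and $N_n$, respectively. This proves \eqref{two}.

\smallskip\noindent\emph{Proof of \eqref{osc}.}
Let $B$ be a ball and $s=\sup_Bf$. We may assume that $s>0$. Then $s$ is the supremum over $B$ of the function of a single peak. By Lemma 2(iii), either $s-f\le\log2$ on $B$ and we are done, or $\mu(B)\geq ce^s$. So it is enough to prove that
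\begin{equation}\label{goal}
\int_B(s-f)\,d\mu\le Ce^s .
\end{equation}

The Gaussian part contributes at most $s$. Call a peak \emph{low} if its height is at most $s$, and call a bump of the $k$th block \emph{low} if $L_k\le s$. All other pieces are \emph{high}. The heights are distinct integers, so by Lemma 2(ii) the low pieces together contribute at most
\[
C\sum_{1\le h\le s}(1+s-h)e^h+s\sum_{1\le h\le s}\frac{e^h}{h}\le Ce^s .
\]
A single high peak contributes at most $Ce^s$, again by Lemma 2(ii), and a single bump at most $s$. It remains to show that $B$ meets at most $C$ high pieces. We shall use repeatedly that a peak whose center lies in $B$ is low.

Let $n$ be the index of the last block met by $B$. Suppose that $B$ also meets the $k$th block for some $k\le n-2$. By \eqref{sep}, the ball $B$ then meets $R_{n-1}D$ and has radius at least $10dR_{n-1}$. By \eqref{guard} it contains a point of $R_{n-1}\Gamma$. Hence $s\geq L_{n-1}$, and the $k$th block has no high pieces. Thus the high pieces met by $B$ belong to at most two blocks.

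Consider one of these blocks, with index $k$. If $B$ contains a point of $R_k\Gamma$, then all high pieces of the block are peaks centered in $R_k\Gamma$. Otherwise Lemma 3 applies to $R_k^{-1}B$. By part (iii), $B$ meets at most $d+1+\#\Gamma$ high peaks of the block. By part (ii), it meets at most one high bump, since meeting two bumps forces $s\geq L_k$. This proves \eqref{goal} and completes the proof.
\end{proof}

\section{Some related results}

Polytopes also mark the limit of the self-improvement of Muckenhoupt weights. For $1<p<\infty$, a weight $v>0$ belongs to $A_p(K,\mu)$ if
\[
[v]=\sup_B\,v_B\big((v^{-1/(p-1)})_B\big)^{p-1}<\infty .
\]
It satisfies a \emph{reverse H\"older inequality} if $(v^q)_B\le C(v_B)^q$ for some $q>1$, some $C$ and all balls $B$ of positive measure. For cubes the first part of the next result is due to Orobitg and P\'erez \cite{OP}. The argument goes back to Coifman and Fefferman \cite{CF}.

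\begin{proposition}
If $K$ is a polytope and $\mu$ is $K$-continuous, then every weight in $A_p(K,\mu)$ satisfies a reverse H\"older inequality. If $K$ is not a polytope and $\mu$ is the measure from Proposition 3, then some weight belongs to all the classes $A_p(K,\mu)$ and satisfies no reverse H\"older inequality.
\end{proposition}

\begin{proof}
Let $K$ be a polytope, $v\in A_p(K,\mu)$ and $\theta=2^{1-p}/[v]$. By Chebyshev's inequality, $v>\theta v_A$ on at least half of any ball $A$. Fix $B$ and normalize $v$ so that $v_B=1$. Let $\lambda>1$. By (C2) and \eqref{bes}, almost all of $B\cap\{v>\lambda\}$ is covered by balls $A_i\subset B$ with $v_{A_i}=\lambda$ and overlap at most $M$. Hence
\[
\int_{B\cap\{v>\lambda\}}v\,d\mu\le\lambda\sum_i\mu(A_i)\le2M\lambda\,\mu(B\cap\{v>\theta\lambda\}).
\]
Let $0<\varepsilon\le1$ and $I_k=\int_Bv\min\{v,k\}^\varepsilon d\mu$. Multiplying by $\varepsilon\lambda^{\varepsilon-1}$ and integrating over $1<\lambda<k$, we get $I_k\le\mu(B)+2M\varepsilon\theta^{-2}I_k$. Taking $\varepsilon=\theta^2/(4M)$ and letting $k\to\infty$ gives $(v^{1+\varepsilon})_B\le2$.

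If $K$ is not a polytope, take $f$ from Proposition 3 and put $v=1/(1+f)$. On a ball $B$ we have $v/\inf_Bv\le1+\sup_Bf-f$. By \eqref{osc}, $v_B\le C\inf_Bv$, so $v$ lies in every $A_p(K,\mu)$. In particular $v_{B_n}\le C/L_n$. But \eqref{two} gives $(v^q)_{B_n}\geq c/L_n$ for every $q>1$.
\end{proof}

The continuity assumption in Theorem 1 can be met by a rotation as soon as the measure has no atoms. For cubes this was observed in \cite{MMNO}.

\begin{proposition}
Let $\mu$ be a Radon measure without atoms and let $K$ be a polytope. Then $(OK,\mu)$ satisfies \eqref{JN} for almost every rotation $O$. Consequently, for each $\varepsilon>0$, every norm on $\R^d$ is $(1+\varepsilon)$-equivalent to a norm whose balls satisfy \eqref{JN} with respect to $\mu$.
\end{proposition}

\begin{proof}
Call an affine subspace minimal if it has positive measure and all its proper affine subspaces are null. Two distinct minimal subspaces intersect in a null set, so there are only countably many of them. None of them is a point. Every hyperplane of positive measure contains a minimal subspace, so the unit normals of such hyperplanes form a null subset of the sphere. Hence $\mu$ is $OK$-continuous for almost every $O$, and Theorem 1 applies. For the last assertion, approximate the unit ball by a symmetric polytope and take $O$ close to the identity.
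\end{proof}

Finally, Theorem 2 survives multiplication by a power of a polynomial. This covers, for example, the densities $\prod_{i<j}|x_i-x_j|^\alpha e^{-|x|^2}$.

\begin{proposition}
Let $e^{-V}dx$ be log-concave, let $Q\not\equiv0$ be a polynomial of degree at most $k$, and let $\alpha>0$. Then for every convex body $K$ the pair $(K,|Q|^\alpha e^{-V}dx)$ satisfies \eqref{JN} with constants depending only on $d$, $k$ and $\alpha$.
\end{proposition}

\begin{proof}
Put $d\sigma=|Q|^\alpha dx$. The class of such measures is invariant under affine maps. By compactness in the space of polynomials of degree at most $k$, we have $\sigma(3dD)\le2^n\sigma(D)$ with $n=n(d,k,\alpha)$. By John's theorem, $\sigma(x+2(A-x))\le2^n\sigma(A)$ for every convex body $A$ and every $x\in A$. Iterating, we get
\[
\sigma(x+a(A-x))\le(2a)^n\sigma(A),\qquad a\geq1 .
\]
The volume comparisons in Section 6 are \eqref{level}, the estimate of $|B^*[1]|$ and \eqref{doub}. Each of them concerns a dilation of a convex body about one of its points. Thus Section 6 remains valid with $\sigma$ in place of Lebesgue measure and gives property (C) with $\kappa=3n$. Lemma 1 finishes the proof.
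\end{proof}

\end{document}
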